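# Sharp void-probability tests for recurrence and transience of Delaunay, Gabriel and Voronoi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For stationary point processes of finite intensity in $\mathbb R^d$, we determine exactly which bounds $w(r)$ on the probability of an empty ball of radius $r$ force the Delaunay graph to have the same type as $\mathbb Z^d$. In the plane, recurrence is forced if and only if $\int^\infty r^{-2}\sqrt{\log(1/w(r))}\,dr=\infty$. For $d\ge3$, transience is forced if and only if $\int^\infty r^{2/(d-2)}w(r)\,dr<\infty$. No mixing, ergodicity or higher moment is assumed. We answer the same question for Gabriel graphs and Voronoi skeletons. We also prove transience of all three graphs for stationary determinantal processes in $d\ge3$.

## 1. Introduction

Let $\xi$ be a simple stationary point process in $\mathbb R^d$. Call $\xi$ *admissible* if it has finite intensity $\lambda$ and is almost surely nonempty and in general position (no $d+1$ points on a hyperplane, no $d+2$ on a sphere). Its Voronoi cells then form a locally finite face-to-face tessellation by bounded polytopes. We consider three graphs.

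- The **Delaunay graph** DT joins two points of $\xi$ whose cells share a facet.
- The **Gabriel graph** Gab joins $x,y\in\xi$ if the open ball with diameter $[x,y]$ misses $\xi$. It is a subgraph of DT.
- The **Voronoi skeleton** VS consists of the vertices and edges of the cells.

A graph is *recurrent* if simple random walk on every component is recurrent, and *transient* otherwise. Write $B(z,r)$ for a closed ball, $\xi(A)=\#(\xi\cap A)$, and
$$\rho(z)=\operatorname{dist}(z,\xi),\qquad v(r)=\mathbb P(\rho(0)>r).$$

### Previous results

Addario-Berry and Sarkar [AS] treated the Poisson–Delaunay graph. The most general theorem I know of is Rousselle's [R1, Theorem 2]. It assumes $v(r)\le e^{-cr^d}$ for large $r$, together with exponential upper-deviation bounds on the number of points in a box. Its conclusions are as follows.

- For $d=2$, all three graphs are recurrent.
- For $d\ge3$, if $\xi$ also has a finite range of dependence, then DT and VS are transient. So is Gab, if $\xi$ has no descending chains. The conductances may be any positive decreasing function of edge length.

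Transience for determinantal processes was left open in [R1, §6.4].

The invariance principle in [R2] also uses a finite range of dependence, and the Green function bounds of [AM] concern Poisson processes. In the plane, recurrence also follows from an exponential degree tail [GN]. It follows too, by the usual logarithmic cutoff, from Palm integrability of $\sum_{x\sim0}|x|^2$, for which Faggionato and Tagliaferri [FT] give sufficient conditions. Neither of these criteria covers Theorem 1(a) below; see the end of Section 3. The papers [BG, LLLR] concern a different walk, with geometric (cotangent-type) conductances.

### New results

Let $w:[1,\infty)\to[0,1]$ be nonincreasing. Say that $\xi$ *obeys* $w$ if $v(r)\le w(r)$ for all large $r$.

**Theorem 1.** *Let $d=2$ and $I(w)=\int_1^\infty r^{-2}\sqrt{\log(1/w(r))}\,dr$.*

*(a) If $I(w)=\infty$, then DT and Gab are a.s. recurrent for every admissible process obeying $w$.*

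*(b) If $I(w)<\infty$, there is an admissible process obeying $w$ for which DT and Gab are a.s. transient.*

**Theorem 2.** *Let $d\ge3$ and $I_d(w)=\int_1^\infty r^{2/(d-2)}w(r)\,dr$.*

*(a) If $I_d(w)<\infty$, then DT and VS are a.s. transient for every admissible process obeying $w$. Equivalently, $\mathbb E\,\rho(0)^{d/(d-2)}<\infty$ suffices.*

*(b) If $I_d(w)=\infty$, there is an admissible process obeying $w$ for which DT, Gab and VS are a.s. recurrent.*

*(c) There is an admissible process with $v(r)=0$ for all large $r$ whose Gabriel graph is a.s. connected and recurrent.*

For example, in the plane $w(r)=\exp(-r^2/\log^2r)$ forces recurrence, but $\exp(-r^2/\log^{2+\varepsilon}r)$ does not. In $\mathbb R^3$, $w(r)=r^{-3-\varepsilon}$ forces transience of DT and VS, but $r^{-3}$ does not.

The remaining case, VS in the plane, needs no void bound. This is a direct consequence of [BS], and we do not claim it as new. The Voronoi vertices have degree three and, by Euler's formula, finite intensity. Seen from a typical vertex, VS is the local limit of its restrictions to large squares, so it is recurrent by [BS]. Since recurrence is translation invariant, it also holds a.s. under the stationary law.

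By Theorem 2(c), Gabriel graphs need a further hypothesis when $d\ge3$. The next theorem gives one, which we do not claim is optimal. It also handles conductances that decay with length. Consider the following condition.

> **(U)** For every $\varepsilon>0$ there is $M\ge1$ such that, for all $n$, any $n$ distinct cubes $M(z+[0,1)^d)$, $z\in\mathbb Z^d$, are simultaneously empty with probability at most $\varepsilon^n$.

**Theorem 3.** *Let $d\ge3$, and let $\xi$ be admissible with all moments of $\xi(B(0,1))$ finite.*

*(a) If all moments of $\rho(0)$ are finite, then Gab is a.s. connected and transient.*

*(b) If (U) holds, there is $\ell<\infty$ such that in each of DT, Gab and VS the edges of length at most $\ell$ a.s. form a transient graph. For DT and VS the moment assumption is not needed.*

Condition (U) implies the hypothesis on $\rho(0)$ in (a). A finite range of dependence implies (U): for large $M$, at least $n/2^d$ of the cubes are independent, and each is empty with probability tending to $0$.

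By Rayleigh monotonicity, recurrence extends to conductances bounded above, and transience to conductances bounded below. Theorem 3(b) extends to every positive decreasing function of edge length. So these results contain [R1, Theorem 2], without its assumption on descending chains.

A stationary determinantal process of positive intensity, with self-adjoint kernel, satisfies $\mathbb P(\xi(A)=0)\le e^{-\lambda|A|}$ and has exponential moments [R1, §6.4]. It is in general position because its factorial moment measures have densities. This gives the following.

**Corollary.** *For every such determinantal process in $d\ge3$, DT, Gab and VS are a.s. transient, with conductances bounded below or given by any positive decreasing function of edge length.*

### Conventions

Constants $C$ may change from line to line. We use these standard facts [LP, Chapter 2].

- A graph is recurrent if there are finitely supported $f_n\to1$ pointwise whose energies $\mathcal E(f_n)=\sum_{\{x,y\}\in E}(f_n(x)-f_n(y))^2$ tend to $0$.
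- A graph is transient if it carries a nonzero flow of finite energy from a vertex to infinity.
- Effective resistance is a metric. If infinitely many vertices lie at bounded resistance from one vertex, the graph is transient.

## 2. Recurrence in the plane: proof of Theorem 1(a)

Put $\psi_k=\min\{\log(1/w(2^k)),4^k\}$ and $J=\{k\ge0:\psi_k\ge2^k\}$. The hypothesis gives $\sum_k2^{-k}\sqrt{\psi_k}=\infty$. The terms outside $J$ are summable, so
$$\sum_{k\in J}2^{-k}\sqrt{\psi_k}=\infty. \tag{1}$$

**Long edges are far away.** Let $t=2^k$, and suppose that a Delaunay edge longer than $4t$ contains a point $z$ with $|z|\le e^{\psi_k/4}$. The edge is a chord of an empty disc. Shrinking this disc about $z$ gives an empty open disc of radius $2t$ centred within $2t$ of $z$. Hence $\rho>t$ at some point of $t\mathbb Z^2\cap B(0,e^{\psi_k/4}+3t)$.

For large $k$ this has probability at most $Ce^{\psi_k/2}e^{-\psi_k}$, which is summable over $J$. Define
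$$\kappa(s)=\min\{k\in J:\psi_k\ge4s\},\qquad s\ge0.$$
Then $\kappa(s)\to\infty$ as $s\to\infty$. By Borel–Cantelli, a.s. each bounded set meets finitely many edges, and there is $r_0$ such that
$$z\in e,\quad |z|\ge r_0\quad\Longrightarrow\quad |e|\le 4\cdot2^{\kappa(\log|z|)}. \tag{2}$$

**Edge intensities.** Let $a_0$ be the intensity of midpoints of edges of length at most $4$. For $j\ge1$, let $a_j$ be the corresponding intensity for lengths in $(2^{j+1},2^{j+2}]$. A planar graph on $n$ vertices has at most $3n$ edges. Applying this in large squares gives $0<\sum_j a_j\le3\lambda$. Set
$$E_k=4^k\sum_{j\ge0}2^{-|k-j|}a_j.$$
Then
$$E_{k+1}\ge2E_k,\qquad \sum_k4^{-k}E_k<\infty,\qquad \sum_{j\le k}4^ja_j\le E_k.$$
By (1) and Cauchy–Schwarz, $\sum_{k\in J}\psi_k/E_k=\infty$. Also, the stationary random measure
$$\mu_k=\sum_{e:\,|e|\le4\cdot2^k}|e|\cdot(\text{length measure on }e)$$
has intensity at most $16E_k$.

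**The test function.** Let $g(r)=\int_0^{\log r}ds/E_{\kappa(s)}$ for $r\ge1$, and $g(r)=0$ for $r\le1$. Since $\sum_{k\ge m}1/E_k\le2/E_m$,
$$g(\infty)\ge\frac12\int_0^\infty\sum_{k\in J}\frac{\mathbf 1\{\psi_k\ge4s\}}{E_k}\,ds=\frac18\sum_{k\in J}\frac{\psi_k}{E_k}=\infty.$$

Let $F_R(z)=g(\min(|z|,R))$. By Cauchy–Schwarz, the squared increment of $F_R$ along an edge $e$ is at most
$$|e|\int_e g'(|z|)^2\mathbf 1\{1<|z|<R\}\,|dz|.$$
By (2), $\mathcal E(F_R)\le Z+Y_R$, where $Z$ is a.s. finite and does not depend on $R$, and
$$Y_R=\sum_k\int_{\{1<|z|<R,\ \kappa(\log|z|)=k\}}\frac{\mu_k(dz)}{|z|^2E_k^2}.$$
The intensity bound gives $\mathbb EY_R\le32\pi g(R)$. By Fatou's lemma, a.s. $\liminf \mathcal E(F_R)/g(R)^2=0$ along the integers. The functions $1-F_R/g(R)$ are finitely supported on $\xi$ and tend to $1$. So DT is recurrent, and hence so is Gab. ∎

## 3. A transient planar example: proof of Theorem 1(b)

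We build nested grids whose sides consist of many short paths in parallel. Parallel paths are also used in the sharpness example of [GN].

Let $\psi=\log(1/w)$, which is finite. Put $L_0=1$ and, for $k\ge1$,
$$L_k=2^{(k+3)^2+\lceil2\psi(2^{k+1})\rceil},\qquad \ell_k=\log L_{k+1},\qquad N_k=\lceil L_k\sqrt{\ell_k}\,\rceil .$$
Then $2^{k+1}$ divides $L_k$, $L_k$ divides $L_{k+1}$, and $\sum L_k/L_{k+1}<\infty$. Since $I(w)<\infty$,
$$\sum_k2^{-k}\sqrt{\ell_k}<\infty. \tag{3}$$

**Links.** Choose uniform offsets $z_k\in\mathbb R^2/L_k\mathbb Z^2$ with $z_{k+1}\equiv z_k\pmod{L_k}$. Let $G_k$ be the union of the horizontal and vertical lines through $z_k+L_k\mathbb Z^2$. Thus $G_{k+1}\subset G_k$.

For $k\ge1$, the points of $z_k+2^k\mathbb Z^2$ cut $G_k$ into segments of length $2^k$, called *links of level $k$*. Let $D(e)$ be the open disc with diameter $e$. Since $\sum2^k/L_k<\infty$, these discs a.s. form a locally finite family. Call a link *active* if it meets no disc of higher level.

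Distinct active links $e,e'$ satisfy
$$D(e)\cap e'=\emptyset. \tag{4}$$
If $e'$ has lower level than $e$, this is the definition. Otherwise let $k$ be the level of $e$. Then $D(e)\cap G_k$ is the relative interior of $e$. This meets no other level-$k$ link, and it misses $G_{k+1}$ because an active level-$k$ link is not contained in $G_{k+1}$.

**The points.** Delete from $z_0+\mathbb Z^2$ all points lying in discs of active links. By (4), the endpoints of active links survive. Let $P$ consist of the surviving points and the midpoints of active links.

Take an active link $e=[x,y]$ of level $k$, in coordinates where $x=(-a,0)$ and $y=(a,0)$. For a small $\eta>0$, replace its midpoint by the $2N_k$ points
$$p_i=\bigl(-a+\sqrt{a^2-i^2\eta^2},\ i\eta\bigr),\qquad q_i=\bigl(a-\sqrt{a^2-i^2\eta^2},\ i\eta\bigr),\qquad1\le i\le N_k.$$
We claim that the parameters $\eta$ can be chosen so that each closed disc with diameter $[x,p_i]$, $[p_i,q_i]$ or $[q_i,y]$ contains no third point.

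First consider the points belonging to $e$. The first disc lies in $B(x,a)$ and touches its boundary only at $p_i$. All the $p_j$ lie on that boundary, and all the $q_j$ lie outside. The third disc is symmetric. The second has radius $O(\eta^2)$, while different heights differ by at least $\eta$.

Now consider the other points. Let $K(e)$ be the union of the two closed discs whose diameters are the halves of $e$. Since $K(e)\subset D(e)\cup\{x,y\}$, (4) shows that it has positive distance from the points of $P$ other than the endpoints and midpoint of $e$. Let $\delta(e)$ be the minimum of this distance and $1$. It suffices to keep the points replacing each midpoint $m$ within distance
$$\tfrac1{10}\min\{\delta(e):e\text{ active},\ \operatorname{dist}(m,K(e))\le1\}$$
of $m$. The minimum is over a finite set. This proves the claim, with $\eta$ chosen by a translation-invariant rule.

Finally, move each point independently and uniformly within a small disc of radius at most $1/10$. The discs in the claim form a locally finite family, and each has positive distance from all third points. So a rule of the same kind chooses radii that preserve the claim.

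The resulting process $\xi$ is stationary and a.s. in general position. Level-$k$ links have intensity $2/(2^kL_k)$, so the intensity of $\xi$ is at most $1+\sum_k4N_k/(2^kL_k)$. This is finite by (3). In Gab, the ends of each active level-$k$ link are joined by $N_k$ edge-disjoint paths of length three.

**Voids.** Suppose $\rho(0)>r\ge2$. Then the lattice point nearest to $0$ lies in the disc of an active link, of level $k$ say. Hence $\operatorname{dist}(0,G_k)\le2^k$. Since the ends of the link survive, also $r<2^{k+1}$. Therefore
$$v(r)\le\sum_{k\ge1:\,2^{k+1}>r}\frac{2^{k+2}}{L_k}\le\sum_{k\ge1}2^{-k}w(r)=w(r).$$

**Transience.** Let $Q_k$ be the square of the grid $G_k$ containing $0$, and let $o_k$ be its lower left corner. By Borel–Cantelli, a.s. $\operatorname{dist}(0,G_j)>3L_{j-1}$ for all large $j$. So for large $k$, the square $Q_k$ lies in the interior of $Q_{k+1}$, and no disc of level at least $k+2$ meets $Q_{k+1}$.

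A disc of level $k+1$ meets $G_k$ only along its own link, because $2^{k+1}$ divides $L_k$. Thus, for large $k$, every level-$k$ link in $Q_{k+1}$ that is not contained in $\partial Q_{k+1}$ is active.

A side of length $L_k$ made of active level-$k$ links has resistance at most $r_k=3L_k/(2^kN_k)$. Any two vertices of an $n\times n$ grid are at resistance $O(\log n)$. We can therefore go from $o_k$ through the level-$k$ grid to a grid point on $\partial Q_{k+1}$. That point is an endpoint of a level-$(k+1)$ link, and we continue along $\partial Q_{k+1}$ to $o_{k+1}$. Identifying lattice points with their perturbed copies, we get
$$R_{\rm eff}(o_k,o_{k+1})\le Cr_k\ell_k+4r_{k+1}\le C2^{-k}\sqrt{\ell_k}.$$
This is summable by (3). Hence Gab is transient, and so is DT. ∎

**Remark.** Run the same construction with $w(r)=e^{-r^2}$ and $N_k=L_k$. The intensity is finite, so Theorem 1(a) applies. The proportion of level-$k$ links that are active tends to $1$. It follows that $\deg(0)^2$ and $\sum_{x\sim0}|x|^2$ both have infinite Palm expectation. So the earlier planar criteria do not apply to this process.

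## 4. Transience: proof of Theorem 2(a)

From now on $d\ge3$, and
$$p=\frac d{d-2},\qquad \gamma=\frac1{p+1}=\frac{d-2}{2d-2}.$$
For DT and Gab, let $o(y)$ be the point of $\xi$ nearest to $y$. For VS, let $o(y)$ be the first vertex of the cell of that point. All choices are made in lexicographic order.

### Short local paths

A set of $n$ points can generate far more than $n$ Voronoi vertices. Nevertheless, there are local paths of linear length.

**Lemma 4.** *Suppose $\rho\le1.1h$ on $B(y,5h)$, and $|y'-y|\le h$. In both DT and VS, the vertices $o(y)$ and $o(y')$ are joined by a path in $B(y,7h)$ with at most $2^d\xi(B(y,7h))$ vertices.*

*Proof.* The cells meeting the open ball of radius $2h$ about $y$ are connected through facets, since a generic segment avoids faces of codimension two. Their nuclei lie in $B(y,4h)$. This proves the statement for DT.

For VS, consider
$$\varphi(z)=|z-y|^2-\rho(z)^2=\max_{x\in\xi}\bigl(|z-y|^2-|z-x|^2\bigr).$$
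This function is convex, and affine on each cell. The convex set $K=\{\varphi\le16h^2\}$ contains $B(y,4h)$. It misses the sphere of radius $5h$ about $y$, so $K\subset B(y,5h)$. Hence the number $n$ of cells meeting $K$ is at most $\xi(B(y,7h))$.

A cell containing $y$ or $y'$ has its nucleus $x$ in $B(y,2.1h)$. It contains no point at distance $1.5h$ from $x$, by the bound on $\rho$. So this cell lies in $K$, and $o(y),o(y')\in K$.

Let $\Gamma$ be the subgraph of VS induced by the vertices in $K$. If a face $F$ of the tessellation meets $K$, then its vertices in $K$ induce a nonempty connected graph. Indeed, from each vertex of $F$ there is an edge path in $F$, along which $\varphi$ decreases, to the face of $F$ minimising $\varphi$; and the graph of that face is connected. Apply this to cells and their intersections. Since $K$ is connected, so is $\Gamma$.

Label each vertex of $\Gamma$ by its $d+1$ nearest nuclei; the label determines the vertex. Divide $\Gamma$ into layers by graph distance from $o(y)$. The previous paragraph gives:

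$(*)$ For each set $S$, the layers containing a label that includes $S$ form an interval.

We finish with Larman's argument [La], in the form given in [EHRR]. We claim that a sequence of nonempty disjoint families of $k$-subsets of an $n$-set satisfying $(*)$ has length at most $2^{k-1}n$.

This is clear for $k=1$. For $k>1$, split the layers greedily into consecutive blocks, each as long as possible subject to some element $x_j$ occurring in every layer of block $j$. By $(*)$ and maximality, no element occurs in two blocks whose indices differ by more than one. So if $n_j$ elements occur in block $j$, then $\sum n_j\le2n$. In block $j$, keep only the labels containing $x_j$, and delete $x_j$ from them. By induction the block has at most $2^{k-2}n_j$ layers. This proves the claim.

Taking $k=d+1$ proves the lemma. ∎

### Averaging over rays

We use the method of random paths [LP, §2.5], with tubes of variable width. Let $H:\mathbb R^d\to[1,\infty)$ be $\frac1{100}$-Lipschitz, and let $\sigma$ be the uniform measure on $S^{d-1}$. Put
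$$B_y=B(y,7H(y)),\qquad T_\theta=\{z:\operatorname{dist}(z,\mathbb R_+\theta)\le8H(z)\},\qquad b(z)=\Bigl(\frac{H(z)}{|z|+H(z)}\Bigr)^{d-1}.$$

**Lemma 5.** *Let $G$ be a countable, locally finite graph with vertices in $\mathbb R^d$, and let $a:\mathbb R^d\to V(G)$ be Borel. Assume that for some constant $C_1$:*

*(L) Whenever $|y'-y|\le H(y)$, the vertices $a(y)$ and $a(y')$ are joined by a path in $B_y$ with at most $C_1\xi(B_y)$ vertices.*

*If there is $\Theta\subset S^{d-1}$ with $\sigma(\Theta)>0$ and*
$$\sum_{x\in\xi\cap\bigcup_{\theta\in\Theta}T_\theta}b(x)^2<\infty, \tag{5}$$
*then $G$ is transient.*

*Proof.* For $z\in B_y$ we have $0.93\le H(z)/H(y)\le1.07$. Hence $|z-y|\le8H(z)$, and $b(z)/b(y)$ is bounded above and below by positive constants. The area bound for a spherical cap gives
$$\sigma\{\theta:z\in T_\theta\}\le Cb(z). \tag{6}$$

For $\theta\in\Theta$, let $y_0=0$ and $y_{i+1}=y_i+H(y_i)\theta$. The balls $B_{y_i}$ lie in $T_\theta$ and eventually leave every bounded set. They have bounded overlap: if $z\in B_{y_i}$, then $|y_i-z|\le8H(z)$ and $|y_{i+1}-y_i|\ge H(z)/2$.

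Join $a(y_i)$ to $a(y_{i+1})$ by the first path satisfying (L) in a fixed enumeration. Concatenate these paths and erase loops. This gives an infinite simple path $\pi_\theta$ from $a(0)$, measurable in $\theta$.

Let $m(u)=\sigma\{\theta\in\Theta:u\in\pi_\theta\}$. Using (6), then bounded overlap, we obtain
$$\sum_um(u)^2=\int_\Theta\sum_{u\in\pi_\theta}m(u)\,d\sigma\le C\int_\Theta\sum_ib(y_i)\,\xi(B_{y_i})\,d\sigma\le C\int_\Theta\sum_{x\in\xi\cap T_\theta}b(x)\,d\sigma .$$
This is finite by (6) and (5). The integral of the unit flows along the paths $\pi_\theta$ is a flow of strength $\sigma(\Theta)$. The paths carry total mass $m(u)$ out of $u$, so its energy is at most $\sum_um(u)^2$. ∎

### Proof of Theorem 2(a)

The hypothesis gives $\mathbb E\rho(0)^p<\infty$. Define the stationary field
$$H(y)=1+\sup_z\bigl(\rho(z)-|z-y|/100\bigr).$$
Suppose $H(0)>1+t$ with $t>0$. Then for some $j\ge0$ there is $z\in B(0,2^jt)$ with $\rho(z)>2^jt/200$. Cover this ball by a bounded number of balls of radius $2^jt/400$. Since $\rho$ is $1$-Lipschitz,
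$$\mathbb P(H(0)>1+t)\le C\sum_{j\ge0}v(2^jt/400).$$
Hence $\mathbb EH(0)^p<\infty$. In particular $H$ is a.s. finite and $\frac1{100}$-Lipschitz. Also $\rho\le1.05H(y)$ on $B(y,5H(y))$. So Lemma 4 gives (L) for DT and VS, with $a=o$.

Fix $\theta$, and let $r_n=n^{1+1/p}$. By Borel–Cantelli, a.s. $H(r_n\theta)\le n^{1/p}=r_n^\gamma$ for all large $n$. Since $r_{n+1}-r_n=O(n^{1/p})$, it follows that $H(r\theta)=O(r^\gamma)$.

By Fubini's theorem, a.s. there are an integer $A$ and a set $\Theta$ of positive measure such that
$$H(r\theta)\le A(1+r)^\gamma\qquad(r\ge0,\ \theta\in\Theta).$$
Compare a point $z\in T_\theta$ with its nearest point on the ray. This gives $H(z)\le2A(1+|z|)^\gamma$ for $\theta\in\Theta$. So the sum in (5) is at most
$$\Sigma_A=\sum_{x\in\xi}\Bigl(\frac{H(x)}{1+|x|}\Bigr)^{2d-2}\mathbf 1\{H(x)\le2A(1+|x|)^\gamma\}.$$

For each fixed $A$, apply Campbell's formula to $\xi$ with the stationary marks $H(x)$:
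$$\mathbb E\Sigma_A\le\lambda\sup_{h\ge1}\ h^{2d-2}\int_{1+|x|\ge(h/2A)^{1/\gamma}}\frac{dx}{(1+|x|)^{2d-2}}\le C\lambda\sup_{h\ge1}\ h^{2d-2}\Bigl(\frac h{2A}\Bigr)^{-(d-2)/\gamma}.$$
The powers of $h$ cancel, because $(d-2)/\gamma=2d-2$. Thus a.s. $\Sigma_A<\infty$ for every integer $A$, and Lemma 5 applies. ∎

## 5. Recurrent examples in dimension at least three

Both examples surround the origin by infinitely many spherical shells of large resistance.

### Placing the shells

Suppose that for $n\ge n_0$ we are given numbers with
$$t_n\ge2,\quad R_n\ge100t_n,\quad R_{n+1}\ge2R_n,\quad 0\le q_n\le1,\quad \sum q_n=\infty,\quad \sum f_n\le1,$$
where $f_n=q_nt_n/R_n$. Let $W_n=\{x:\bigl||x|-R_n\bigr|\le6t_n\}$. Suppose also that we are given finite sets $X_n\subset W_n$ such that each point of $W_n$ is within $7t_n$ of $X_n$, and
$$\sum_nq_nR_n^{-d}\,\#X_n<\infty. \tag{7}$$

Build $\xi$ as follows.

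1. Take independent Poisson processes of *level-$n$ centres*, with intensities $cq_nR_n^{-d}$. A level-$n$ centre $z$ has annulus $z+W_n$.
2. *Keep* a centre if its annulus meets no annulus of another centre of equal or higher level. Kept annuli are disjoint.
3. Take an independent uniform translate of $\mathbb Z^d$. For each kept centre $z$ of level $n$, replace the lattice points in $z+W_n$ by $z+X_n$.
4. Move each point independently and uniformly within a ball. Its radius is $1/10$ for lattice points, and $\varepsilon_n\in(0,1/10]$ for points of level $n$.

The numbers $\varepsilon_n$ may be chosen as small as we like.

**Lemma 6.** *For $c=c(d)>0$ small enough, $\xi$ is admissible and*
$$v(r)\le\sum_{n:\,7t_n+\sqrt d>r}f_n\qquad(r\ge\sqrt d). \tag{8}$$
*Almost surely, for infinitely many $n$ there is a kept level-$n$ centre in $B(0,R_n/2)$.*

*Proof.* Finite intensity follows from (7), and general position from step 4.

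If $\rho(0)>r\ge\sqrt d$, the lattice point nearest to $0$ lies in a kept annulus. If its level is $n$, then $\rho(0)\le7t_n+\sqrt d$. A given point lies in some level-$n$ annulus with probability at most $Ccf_n\le f_n$. This proves (8).

The expected number of annuli of levels $m\ge n$ meeting a fixed translate of $W_n$ is at most
$$Cc\sum_{m\ge n}q_mR_m^{-d}R_m^{d-1}(t_m+R_n)\le Cc\sum_{m\ge n}\Bigl(f_m+\frac{R_n}{R_m}\Bigr)\le\frac12,$$
if $c$ is small. By Mecke's formula, each centre is therefore kept with probability at least $1/2$.

Split the levels into consecutive finite blocks, each with $\sum q_n\in[1,2]$. For a given block, count the centres with level $n$ in the block and position in $B(0,R_n/2)$. This count is Poisson, with mean bounded above and below by positive constants. So the number of kept ones has mean bounded below and second moment bounded above. It is therefore positive with probability bounded below, uniformly in the block.

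Thus the event in the lemma has positive probability. It is a tail event for the independent levels, so it has probability one. ∎

### Proof of Theorem 2(b)

Divergence of $I_d(w)$ is equivalent to $\sum2^{np}w(2^n)=\infty$. This survives replacing $w(r)$ by $\min(w(r),r^{-p})$, so assume $w(r)\le r^{-p}$. Put
$$t_n=2^n,\qquad f_n=w(8t_n)-w(16t_n),\qquad u_n=t_n^pf_n\le1,\qquad S_n=1+\sum_{m=1}^nu_m.$$
Since $\sum_nt_n^pw(8t_n)=\sum_mf_m\sum_{n\le m}t_n^p\le2\sum_mu_m$, we have $S_n\to\infty$. By the Abel–Dini theorem,
$$\sum u_n/S_n=\infty,\qquad\sum u_n/S_n^{3/2}<\infty. \tag{9}$$

Set $q_n=u_n/S_n$ and $R_n=t_n^{p+1}/S_n$, so that $q_nt_n/R_n=f_n$. Since $S_n\le n+1$ and $S_{n+1}\le2S_n$, the numerical hypotheses of the construction hold for $n_0$ large. We also take $t_{n_0}\ge\sqrt d$.

**The shell.** Drop the index $n$. Let
$$\delta=t/R,\qquad N=\lceil S^{1/2}\delta^{1-d}\rceil,\qquad s=t/N,\qquad r_j=R+js.$$
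Let $\Omega$ be a maximal $\delta$-separated subset of $S^{d-1}$, in Euclidean distance. The shell consists of finely subdivided radial spokes:
$$X=\{r_j\omega:\ \omega\in\Omega,\ -N\le j\le2N\}.$$
Every point of $W$ is within $7t$ of $R\Omega$, and $\#X\le CN\delta^{1-d}$. Since $(p+1)(d-2)=2d-2$,
$$qR^{-d}\,\#X\le CqS^{1/2}R^{d-2}t^{2-2d}=CuS^{3/2-d}.$$
So (9) gives (7), and Lemma 6 applies. By (8), $v(r)\le\sum_{8t_n>r}f_n\le w(r)$ for large $r$.

**Its resistance.** Consider a kept shell, in coordinates where its centre is $0$. Let $g(y)=\max_{\omega\in\Omega}\langle y,\omega\rangle$. Then $(1-\delta^2/2)|y|\le g(y)\le|y|$, and
$$|y-r_j\omega|^2=\bigl(|y|^2-g(y)^2\bigr)+\bigl(r_j-g(y)\bigr)^2+2r_j\bigl(g(y)-\langle y,\omega\rangle\bigr). \tag{10}$$

Let $Z=\{R-t\le g\le R+2t\}$, and take $y\in Z$. Then $R-t\le|y|\le R+3t$, so the first term of (10) is at most $\delta^2|y|^2\le1.1t^2$. The other two terms are nonnegative, and the minimum of their sum over $X$ is at most $s^2/4$. Points of $\xi$ not from this shell are at distance at least $3t-1/10$ from $y$. Hence, if $\varepsilon_n$ is small enough, every nearest nucleus of every $y\in Z$ is the perturbed copy of some $r_j\omega$ with
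$$|r_j-g(y)|\le s,\qquad |y-r_j\omega|\le2t. \tag{11}$$

Call a cell *special* if it meets $\{R\le g\le R+t\}$. There are at most $\#X$ special cells. By (11), $g$ varies by at most $2s<t$ on the intersection of a special cell with $Z$. By connectedness, the whole cell lies in $Z$.

Apply (11) at a point shared by a special cell, indexed by $(j,\omega)$, and any other cell. The other cell has an index $(j',\omega')$ with $|j-j'|\le2$ and $|\omega-\omega'|\le5\delta$. So a special cell has at most $C$ facets, and hence at most $C$ edges.

Let $F$ be $(g-R)/t$ truncated to $[0,1]$. It varies by at most $2/N$ on each special cell and is constant on every other cell. Each VS edge lies in a cell, and each DT edge joins the nuclei of two touching cells. So on both graphs
$$\mathcal E(F)\le C\,\#X/N^2\le CS_n^{-1/2}.$$

The function $1-F$ has bounded support and equals $1$ within distance $R_n$ of the centre. Along the shells supplied by Lemma 6, these functions tend to $1$ pointwise, and their energies tend to $0$. Thus DT and VS are recurrent, and so is Gab. ∎

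### Proof of Theorem 2(c)

Take $t_n=2$, $R_n=2^n$, $q_n=1$, and $n_0$ large. The construction then gives $\rho\le14+\sqrt d$ everywhere. So $v(r)=0$ for large $r$, and Gabriel edges have length at most $C_0=2(14+\sqrt d)$.

**The shell.** Fix $\beta\in(\gamma,1/2)$. Write $R=R_n$ and $s=R^\beta$, and use geodesic distance on $S^{d-1}$. Let $\Omega_1$ be a maximal $(s/R)$-separated set, whose elements we call *sinks*. Let $\Omega_0$ be a maximal $1/(8R)$-separated set.

Join each point of $\Omega_0$ to a nearest sink by a geodesic. Divide that geodesic into at most $\lceil5s^2\rceil$ arcs, each of length at most $1/(5sR)$. Let $\Omega$ consist of $\Omega_0$, $\Omega_1$ and all division points. Put
$$g(\omega)=1+(R/s)\operatorname{dist}(\omega,\Omega_1)\in[1,2],\qquad N=n\,\#\Omega_1.$$
The set $X_n$ consists of:

- *inner points* $R\omega$, for $\omega\in\Omega$;
- *outer points* $(R+g(\omega))\omega$, for $\omega\in\Omega$;
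- *ladder points* $(R+j/(2N))\omega$, for $\omega\in\Omega_1$ and $1\le j\le N$.

Then $\#X_n\le CR^{d-1+2\beta}+CnR^{2(d-1)(1-\beta)}$. Both exponents are less than $d$, so (7) holds and Lemma 6 applies.

**Its resistance.** Centre a kept shell at $0$. Points of $\xi$ not from this shell have norm at most $R-11$ or at least $R+11$. Define $F=0$ on the former and on the inner points. Put $F=j/N$ on the $j$th point of each ladder, and $F=1$ on all remaining points.

Say that $z$ *blocks* $\{a,b\}$ if $\langle a-z,b-z\rangle<0$. This means that $z$ lies in the open ball with diameter $[a,b]$. We examine the pairs on which $F$ differs, at first without perturbing this shell.

1. Let $a=r\omega$ be an outer or ladder point, and let $|b|\le R$ with $b\ne R\omega$. Then $R\omega$ blocks the pair, since $(r-R)(\langle b,\omega\rangle-R)<0$.

2. Let $a=r\omega$ be an outer point and $b=R\omega$, where $\omega$ is not a sink. Let $\omega'$ be the next division point towards a nearest sink, at angle $\alpha\le1/(5sR)$. Its outer point is $z=r'\omega'$, with $r'=r-R\alpha/s$. Then
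$$\langle a-z,b-z\rangle=(r-r'\cos\alpha)(R-r'\cos\alpha)+r'^2\sin^2\alpha\le-\frac{R\alpha}{2s}+2R^2\alpha^2<0.$$

3. Nonconsecutive shell points on the ray through a sink are blocked by a point between them. Distinct ladders are more than $C_0+1$ apart.

4. Let $b$ be a ladder point in direction $\omega$ with $j<N$, and let $a$ be an outer point within $C_0+1$ of $b$. Since $|a|\ge R+1$ and $R$ is large, $\langle a,\omega\rangle>R+1/2$. So the top of the ladder blocks the pair.

5. Let $|b|\le R+1/2$ and $|a|\ge R+11$. The segment $[a,b]$ contains a point $y$ of norm $R+3/2$, and the closed ball with diameter $[a,b]$ contains $B(y,1)$. Some outer point lies within $3/4$ of $y$, and it blocks the pair.

These inequalities are strict. Finitely many involve only points of $X_n$, and the rest have a uniform margin. So they all persist for small $\varepsilon_n$.

Consequently $F$ changes only along edges between consecutive points of a ladder, counting its inner point as $j=0$. On Gab we get $\mathcal E(F)\le\#\Omega_1/N=1/n$. As before, Lemma 6 gives recurrence.

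**Connectivity.** Fix $x,x'\in\xi$. Consider sequences of distinct points of $\xi$, starting at $x$, whose squared step lengths sum to at most $|x-x'|^2$. Steps shorter than $1/2$ occur only within a single finite shell, so no such sequence is infinite. By König's lemma there are finitely many of them.

Among those ending at $x'$, choose one minimising the sum. If a step were blocked, inserting the blocking point and erasing loops would decrease the sum. So this sequence is a Gabriel path. ∎

## 6. Proof of Theorem 3

Sums of squared step lengths were used for Gabriel graphs in [BBD, R1]. The following version needs no assumption on descending chains.

**Lemma 7.** *Let $h\ge1$, let $m\ge1$ be an integer, and let $x,x'\in\xi$ with $|x-x'|\le h$. Suppose $\xi(B(z,1))\le m$ for all $z\in B(x,2mh^2)$. Then $x$ and $x'$ are joined by a Gabriel path in $B(x,2mh^2)$ whose edges have length at most $h$.*

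*Proof.* Consider a sequence of distinct points of $\xi$ from $x$ to $x'$ whose squared step lengths sum to at most $h^2$. Stop it at its first exit from $B(x,2mh^2)$, if there is one. Divide it into blocks of $m$ steps and a shorter remainder.

A full block has $m+1$ points, so its length $\Lambda$ exceeds $1$. By Cauchy–Schwarz, $\Lambda\le\Lambda^2\le m\sum l_i^2$, where the $l_i$ are its step lengths. The remainder has length at most $\sqrt m\,h$. The total length is therefore at most $mh^2+\sqrt m\,h\le2mh^2$, so there is no exit.

Hence there are finitely many such sequences. As above, one that minimises the sum of squares is a Gabriel path. ∎

Let $\beta=\gamma/2$ and $H(y)=(A+|y|)^\beta$, where $A$ is a sufficiently large random constant. Then $H$ is $\frac1{100}$-Lipschitz. Since $2(d-1)(1-\beta)>d$ and the intensity is finite, (5) holds a.s. with $\Theta=S^{d-1}$, for every $A$. It remains to check (L).

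The moment assumption and Borel–Cantelli give $\xi(B(z,1))=O((1+|z|)^{\beta/4})$ a.s. Thus
$$\sup_{z\in B_y}\xi(B(z,1))=O(H(y)^{1/4}), \tag{12}$$
with a random constant that does not depend on $y$ or $A$.

**Proof of (a).** The bound (12) also holds with $\rho(z)$ in place of $\xi(B(z,1))$. Let $|y'-y|\le H(y)$, and divide $[y,y']$ into steps of length at most $1$. The nearest nuclei of successive division points are $O(H(y)^{1/4})$ apart. Lemma 7 joins them by Gabriel paths within distance $O(H(y)^{3/4})$ of the segment.

For large $A$ these paths lie in $B_y$. Erasing loops gives (L), with $a=o$ and $C_1=1$. Lemma 5 gives transience. Since $o(x)=x$ for $x\in\xi$, (L) also gives connectivity.

**Proof of (b).** Take $M$ from (U), for a small $\varepsilon$, and put $h=\sqrt d\,M$. Call $z\in\mathbb Z^d$ *bad* if some cube $M(z'+[0,1)^d)$ with $|z'-z|_\infty\le6d$ is empty, and *good* otherwise. If $z$ is good, then $\rho\le h$ on $B(Mz,5h)$.

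*Bad clusters are small.* Let $D=(12d+1)^d$. If $n$ given sites are bad, then at least $n/D$ among at most $Dn$ given cubes are empty. This has probability at most $2^{Dn}\varepsilon^{n/D}$.

A *cluster* is a component of bad sites for $*$-adjacency, that is, $\ell^\infty$-distance one. At most $C^n$ $*$-connected sets of size $n$ contain a given site. So, for small $\varepsilon$, Borel–Cantelli shows that a.s. the cluster of $z$ has size $O(\log(2+|z|))$.

For a cluster $\mathcal C$, let its *fill* be the complement of the infinite nearest-neighbour component of $\mathbb Z^d\setminus\mathcal C$. Let $\partial\mathcal C$ be the set of sites outside the fill that are $*$-adjacent to $\mathcal C$. These sites are good. For every finite $*$-connected set $\mathcal C$, the set $\partial\mathcal C$ is nearest-neighbour connected ([K, Lemma 2.23]; see also [T]). Call a site *free* if it lies in no fill. Free sites are good.

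*Every site $z$ is within $O(\log(2+|z|))$ of a free site.* A fill lies in the bounding box of its cluster. So only finitely many fills contain $z$, and they have diameter $O(\log(2+|z|))$. If there are any, choose a maximal one, with cluster $\mathcal C$.

We claim that $\partial\mathcal C$ consists of free sites. Suppose one of its sites lay in the fill of another cluster $\mathcal C'$. The set $\mathcal C$ together with its $*$-neighbours is nearest-neighbour connected and misses $\mathcal C'$, so all of it would lie in that fill. The fill of $\mathcal C'$ would then strictly contain the fill of $\mathcal C$, contradicting maximality.

*Detours.* Take a lattice path between two free sites. If it meets a cluster $\mathcal C$, the sites just before its first visit and just after its last visit lie in $\partial\mathcal C$. Replace the part between them by a path in $\partial\mathcal C$. This adds no bad site, so repeating it gives a path of good sites.

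Let $z(y)$ be the first nearest free site to $y/M$, and put $a(y)=o(Mz(y))$. Suppose $|y'-y|\le H(y)$. Apply the detours to a shortest lattice path from $z(y)$ to $z(y')$, and erase loops. For large $A$, this gives a simple path of good sites whose dilation by $M$ lies in $B(y,3H(y))$.

*Lifting the path.* For consecutive sites $z,z'$ of this path, we join $o(Mz)$ to $o(Mz')$.

In DT or VS, Lemma 4 gives a path in $B(Mz,7h)$ with at most $2^d\xi(B(Mz,7h))$ vertices. These balls have bounded overlap and lie in $B_y$ for large $A$. This gives (L), without using (12).

In Gab, the two points are at most $3h$ apart. By Lemma 7 and (12), they are joined within distance $O(H(y)^{1/4})$ by edges of length at most $3h$. For large $A$ the concatenated path lies in $B_y$, and erasing loops gives (L).

In every case, all edges used have length at most $\ell=14h$. Lemma 5, applied to the subgraph of such edges, completes the proof. ∎
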